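\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\title[Infinite Derivatives and Level Sets of Knopp Functions]{Infinite Derivatives and Level Sets of Knopp Functions with General Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The Knopp function with an integer base $q\ge2$ and a generator $g$ of period $1$ is $f(x)=\sum_{j=0}^\infty q^{-j}g(q^jx)$. For one piecewise linear generator in each base, Zhu recently determined the infinite derivatives of $f$ and proved that almost every level set is finite. We extend both theorems to all piecewise smooth generators. If the corners of $g$ are rational, then each Dini derivative of $f$ at $x$ is given, up to a bounded error, by the sums $\sum_{j<n}g'(q^jx)$ and by the runs of the digits $0$ and $q-1$ in a fixed multiple of $x$. Each run is weighted by the mean of a one sided derivative of $g$ over a periodic orbit. For arbitrary corners we give a less explicit criterion. For the level sets we assume only that $g'$ has finite $p$-variation for some $p$. Unless $f$ is Lipschitz, its occupation measure is singular, and almost every level set consists of finitely many points, each with an infinite derivative. This applies in every base to the Weierstrass function $\sum_{j=0}^\infty q^{-j}\cos(2\pi q^jx)$. The level set through almost every point is infinite, but in contrast to the case of Takagi's function it can be countable.
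\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{intro}

Fix an integer $q\ge2$. By a generator we mean a Lipschitz function $g\colon\R\to\R$ of period $1$, and the Knopp function of base $q$ with this generator is
\begin{equation}
 f(x)=\sum_{j=0}^{\infty}q^{-j}g(q^jx).
 \label{f}
\end{equation}
The generator $\dist(x,\Z)$ gives the Takagi--van~der~Waerden function, which is Takagi's function when $q=2$. The generator that vanishes at $0$ and has slope $q-1-2i$ on $[i/q,(i+1)/q]$ for $0\le i<q$ gives the Delange function $T_q$, and $\cos2\pi x$ gives Weierstrass's function with the critical exponent. In this paper we find the infinite derivatives of $f$ for every piecewise smooth generator, and we prove for a still larger class of generators that almost every level set of $f$ is finite. We assume no symmetry, no concavity, and no arithmetic property of the slopes of $g$.

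Both questions have been answered for particular generators. Allaart and Kawamura~\cite[Theorem~3.1]{AK} and Kr\"uppel~\cite[Propositions~3.1 and~4.5]{Kra} found the infinite derivatives of Takagi's function. Ferrera, G\'omez Gil, and Llorente~\cite[Section~3]{FGL} treated the Takagi--van~der~Waerden functions, and Dalaklis, Kawamura, Mathis, and Paizanis~\cite{DKMP} treated the generator with the slopes $3$, $-6$, $3$ in base $3$. Most recently, Zhu~\cite[Theorem~1.1]{Zhu} settled the case of $T_q$. The answers look different. Runs of digits matter from one side for $T_q$, from both sides for the Takagi--van~der~Waerden functions of odd base, and not at all in~\cite{DKMP}.

Buczolich~\cite[Theorem~9]{Bu08} proved that almost every level set of Takagi's function is finite. Allaart~\cite[Theorem~1.1]{Al} proved this for the Takagi--van~der~Waerden functions, and Zhu~\cite[Theorem~1.5]{Zhu} for $T_q$. They also showed that the level set through almost every point is uncountable. Their proofs reflect the graph over intervals on which a partial sum of \eqref{f} is constant. For the Weierstrass--Cellerier function $W(x)=\sum_{j=0}^\infty2^{-j}\sin(2\pi2^jx)$, Buczolich~\cite{Bu10} showed that $W(x)+cx$ has a singular occupation measure for every real $c$, and he deduced that almost every level set is finite (see also his survey~\cite{Bu26}).

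We use the following notation and terminology. We write $f'_+$ and $f'_-$ for the right and left derivatives, which may be infinite. The lower and upper right Dini derivatives are $D_+f$ and $D^+f$, and the left ones are $D_-f$ and $D^-f$. We put $\Delta(x,y)=(f(y)-f(x))/(y-x)$. Two extended real numbers are within $C$ of each other if they are equal, or if they are finite and differ by at most $C$. Lebesgue measure is denoted by $|\cdot|$, and ``almost every'' is understood with respect to it.

A generator $g$ is \emph{piecewise smooth} if there are a finite set $\cC\subset[0,1)$ of \emph{corners} and a number $0<\alpha\le1$ such that $g'$ exists and is H\"older continuous of order $\alpha$ on each component of $\R\setminus(\cC+\Z)$. It is \emph{admissible} if it is an integral of a right continuous function that has finite $p$-variation on $[0,1]$ for some $1\le p<\infty$ (see \eqref{pvar}). Piecewise smooth generators are admissible with $p=1/\alpha$. Generators that are concave on $[0,1]$ are admissible with $p=1$, and their corners may be dense. For an admissible generator we put
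\[
 d_n(x)=\sum_{j=0}^{n-1}g'_+(q^jx),\qquad n\ge0 .
\]

Suppose first that $g$ is piecewise smooth with rational corners. Choose integers $r\ge1$ and $s\ge0$ with $rq^s\cC\subset\Z$, and call the numbers $i/(rq^n)$ with $i\in\Z$ and $n\ge0$ the \emph{nodes}. For a node $z$ the sequence $q^jz$ is eventually periodic modulo $1$. Let $\lambda_+(z)$ and $\lambda_-(z)$ be the means of $g'_+$ and of $g'_-$ over a period of this sequence. There are at most $r$ different pairs $(\lambda_-(z),\lambda_+(z))$.

Now let $x$ be a real number that is not a node, and put
\[
 a_n=\frac{\lfloor rq^nx\rfloor}{rq^n},\qquad b_n=a_n+\frac1{rq^n}.
\]
Let $\xi_1,\xi_2,\ldots$ be the base $q$ digits of the fractional part of $rx$. List the indices $j$ with $\xi_j\ne0$ as $n_1<n_2<\cdots$, and those with $\xi_j\ne q-1$ as $m_1<m_2<\cdots$. With $\rho(\ell)=\ell-\log_q\ell$ we put
\[
 \Gamma^-_k=d_{n_k}(x)+\lambda_-(a_{n_k})\,\rho(n_{k+1}-n_k),\qquad
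 \Gamma^+_k=d_{m_k}(x)+\lambda_+(b_{m_k})\,\rho(m_{k+1}-m_k).
\]
Our first main result says that these numbers and the sums $d_n(x)$ govern the slopes of $f$ at $x$.

\begin{theorem}
\label{thmA}
Let $g$ be a piecewise smooth generator with rational corners.
\begin{enumerate}
\item[(a)] Suppose that $x$ is not a node. Then $f'_+(x)=+\infty$ if and only if $d_n(x)\to+\infty$ and $\Gamma^+_k\to+\infty$, and $f'_-(x)=+\infty$ if and only if $d_n(x)\to+\infty$ and $\Gamma^-_k\to+\infty$. Both statements also hold with $-\infty$ in place of $+\infty$.
\item[(b)] There is a constant $C$ such that, for every $x$ that is not a node and for each choice of the sign, $D_\pm f(x)$ and $D^\pm f(x)$ are within $C$ of
\[
 \min\Bigl\{\liminf_{n\to\infty}d_n(x),\ \liminf_{k\to\infty}\Gamma^\pm_k\Bigr\}
 \quad\text{and}\quad
 \max\Bigl\{\limsup_{n\to\infty}d_n(x),\ \limsup_{k\to\infty}\Gamma^\pm_k\Bigr\},
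\]
respectively.
\item[(c)] At a node $z$, the difference $\Delta(z,z\pm h)-\lambda_\pm(z)\log_q(1/h)$ stays bounded as $h\downarrow0$. Thus $f'_\pm(z)=+\infty$ exactly when $\lambda_\pm(z)>0$, and $f'_\pm(z)=-\infty$ exactly when $\lambda_\pm(z)<0$.
\end{enumerate}
\end{theorem}

For $T_q$ we may take $r=1$, and then $\lambda_\pm=\pm(q-1)$ and part (a) is Zhu's theorem. The functions of \cite{AK,Kra,FGL,DKMP} are also special cases, and the values of $\lambda_\pm$ account for the differences between the known criteria (see Examples~\ref{ex:grid} and~\ref{ex:cycles}).

Preimages of an irrational corner under $x\mapsto qx$ need not lie on a grid, and the criterion then takes a different form. For $c\in\cC$ put $\kappa(c)=g'_+(c)-g'_-(c)$. Given $x$, let $\eta_{j,c}$ be the least $\eta>0$ with $q^j(x+\eta)\in c+\Z$, so that $\eta_{j,c}\le q^{-j}$. Let $h_1>h_2>\cdots$ be the distinct numbers among the $q^{-j}$ and $\eta_{j,c}$ with $j\ge0$ and $c\in\cC$.

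\begin{theorem}
\label{thmB}
Let $g$ be any piecewise smooth generator, and let $x\in\R$. For $k\ge1$ put
\[
 \Phi_k=d_n(x)+\sum_{j=0}^{n-1}\sum_{c\in\cC}\kappa(c)\max\Bigl\{0,1-\frac{\eta_{j,c}}{h_k}\Bigr\},
 \quad\text{where } n=\lfloor\log_q(1/h_k)\rfloor .
\]
Then $D_+f(x)$ and $D^+f(x)$ are within $C$ of $\liminf\Phi_k$ and $\limsup\Phi_k$, respectively, where $C$ does not depend on $x$. In particular, $f'_+(x)=\pm\infty$ if and only if $\Phi_k\to\pm\infty$.
\end{theorem}

The left derivatives are obtained by applying the theorem to the generator $g(-t)$ at the point $-x$.

We turn to the level sets $L(y)=\{x\in[0,1]:f(x)=y\}$. The occupation measure of $f$ gives a Borel set $Y\subset\R$ the mass $|\{x\in[0,1]:f(x)\in Y\}|$.

\begin{theorem}
\label{thmC}
Let $g$ be an admissible generator, and suppose that $f$ is not Lipschitz.
\begin{enumerate}
\item[(a)] For almost every $y$, the set $L(y)$ is finite, and $f'(x)=+\infty$ or $f'(x)=-\infty$ at each of its points.
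\item[(b)] Almost every $x\in[0,1]$ is an accumulation point of $L(f(x))$, and the occupation measure of $f$ is singular.
\end{enumerate}
\end{theorem}

If $f$ is Lipschitz, then $\int\#L(y)\,dy$ is finite by Banach's indicatrix theorem. Hence almost every level set is finite for every admissible generator, and this contains the finiteness theorems of Buczolich, Allaart, and Zhu for the series \eqref{f}. Theorem~\ref{thmC} applies to Weierstrass's function in every base, since the Fourier coefficients of its distributional derivative do not tend to $0$.

Part (b) gives an infinite level set where Allaart and Zhu obtain an uncountable one. Our last result shows that their stronger conclusion is lost under arbitrarily small smooth perturbations, even those that preserve the symmetry of the generator.

\begin{theorem}
\label{thmD}
Let $f$ be as in Theorem~\ref{thmC}, and put $f_\beta(x)=f(x)-\beta\cos2\pi x$. Every $f_\beta$ is a Knopp function that satisfies the hypotheses of Theorem~\ref{thmC}. For almost every real $\beta$, the level set of $f_\beta$ through almost every point of $[0,1]$ is countably infinite.
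\end{theorem}

As far as we know, these theorems are new apart from the special cases cited above and the case $\cC=\emptyset$ of Theorems~\ref{thmA} and~\ref{thmB}. Without corners, the approximation of the slopes of $f$ by the sums $d_n$ is standard, and it underlies the limit theorems of de Lima and Smania~\cite{LS}.

In the proof of Theorem~\ref{thmA} we write a slope of $f$ as a weighted mean of two slopes on opposite sides of a node, and the extreme weight produces the logarithm in $\rho$. This logarithm was found in \cite{AK,Kra}, and the weighted mean is the device that Zhu uses for $T_q$. We add the grids $(rq^n)^{-1}\Z$ and the means $\lambda_\pm$, which replace the exact functional equation of $T_q$.

The main work lies in Theorem~\ref{thmC}, where reflections are not available. We construct $k$ nested intervals such that every value of $f$ on the smallest one is taken again at $k$ different scales. The $i$th of these points contributes about $1/i$ to the density of the occupation measure, and the divergence of the harmonic series makes this measure singular. The plan of deducing finiteness from singularity is due to Buczolich~\cite{Bu08,Bu10}. To carry it out in the presence of corners, we bound the time that the slopes spend in a given range before they become small. Zhu's proof for $T_q$ contains bounds of this kind for sums of independent digits.

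Section~\ref{sec:sums} collects the estimates for the partial sums. Section~\ref{sec:dini} proves Theorems~\ref{thmA} and~\ref{thmB}. Section~\ref{sec:flat} studies the intervals on which the slopes are small, and Section~\ref{sec:level} uses them to prove Theorems~\ref{thmC} and~\ref{thmD}. Section~\ref{sec:end} lists some open questions.

\section{Knopp functions and their partial sums}
\label{sec:sums}

From now on $g$ is admissible, $\varphi=g'_+$, and $\|\cdot\|$ is the supremum norm. The letter $C$ and the implied constants stand for numbers that may change from line to line. They depend only on $q$, on $g$, and on fixed parameters such as $p$, $r$, and $s$.

The partial sum $F_n(x)=\sum_{j<n}q^{-j}g(q^jx)$ is an integral of $d_n$. The remainder $f-F_n$ has period $q^{-n}$ and is at most $2\|g\|q^{-n}$ in absolute value. Hence, for all real $x$ and $y$,
\begin{equation}
 \Bigl|f(y)-f(x)-\int_x^yd_n(t)\,dt\Bigr|\le4\|g\|q^{-n}.
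 \label{mean}
\end{equation}
The definition of $d_n$ gives
\begin{equation}
 d_{n+m}(x)=d_n(x)+d_m(q^nx)\quad\text{and}\quad |d_m(x)|\le m\|\varphi\|.
 \label{cocycle}
\end{equation}

\begin{definition}
The intervals of level $n$ are the intervals $[i/q^n,(i+1)/q^n)$ with $0\le i<q^n$, and $I_n(x)$ is the one that contains $x\in[0,1)$. A \emph{cell} is an interval of some level. If $I$ has level $n$, then $\cD_m(I)$ is the set of the $q^m$ cells of level $n+m$ in $I$. We write $\sigma(x)=qx-\lfloor qx\rfloor$. For $j\le n$, the iterate $\sigma^j$ maps a cell of level $n$ linearly onto a cell of level $n-j$.
\end{definition}

For a bounded interval $H$, the $p$-variation of $\varphi$ on $H$ is
\begin{equation}
 v(H)=\sup\Bigl(\sum_{i=1}^k|\varphi(t_i)-\varphi(t_{i-1})|^p\Bigr)^{1/p},
 \label{pvar}
\end{equation}
where the supremum is over all finite sequences $t_0<\cdots<t_k$ in $H$. We fix $p$ with $v([0,1])<\infty$. Then $v(H)$ is finite for every $H$, and it does not change under integer translations. If $H_1,H_2,\ldots$ are disjoint subintervals of $H$, then
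\begin{equation}
 \sum_iv(H_i)^p\le v(H)^p.
 \label{super}
\end{equation}

For a function $\psi$ of period $1$ let $P\psi(x)=q^{-1}\sum_{i=0}^{q-1}\psi((x+i)/q)$. The map $\sigma$ preserves Lebesgue measure and is ergodic. If $P\psi=0$, then the functions $\psi\circ\sigma^j$ are reversed martingale differences. We need the following case of Gordin's central limit theorem.

\begin{theorem}[Gordin \cite{Go}, see also Liverani \cite{Li}]
\label{gordin}
Let $\psi$ be a bounded measurable function of period $1$ with $P\psi=0$ and $\int_0^1\psi^2>0$. If $x$ is uniformly distributed in $[0,1)$, then $n^{-1/2}\sum_{j<n}\psi(q^jx)$ converges in distribution to the normal law with mean $0$ and variance $\int_0^1\psi^2$.
\end{theorem}

\begin{lemma}
\label{clt}
If $f$ is not Lipschitz, then $d_n/\sqrt n$ converges in distribution on $[0,1)$ to a normal law with mean $0$ and positive variance.
\end{lemma}

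\begin{proof}
We use Gordin's decomposition. For $0\le x<1$, the number $P^k\varphi(x)$ is a Riemann sum for $\int_0^1\varphi=0$ with one point in each cell $H$ of level $k$. By H\"older's inequality and \eqref{super},
\[
 \|P^k\varphi\|\le q^{-k}\sum_Hv(H)\le q^{-k/p}v([0,1]).
\]
Thus $\chi=\sum_{k\ge1}P^k\varphi$ is bounded. Put $\psi(x)=\varphi(x)+\chi(x)-\chi(qx)$. Then $P\psi=P\varphi+P\chi-\chi=0$, and
\[
 d_n(x)=\sum_{j<n}\psi(q^jx)+\chi(q^nx)-\chi(x).
\]
If $\psi=0$ almost everywhere, then every $F_n$ has the Lipschitz constant $2\|\chi\|$, and so does $f$. Hence $\int_0^1\psi^2>0$, and Theorem~\ref{gordin} applies.
\end{proof}

\section{Dini derivatives and the corners of the generator}
\label{sec:dini}

Until the proof of Theorem~\ref{thmB}, the generator is piecewise smooth and $rq^s\cC\subset\Z$. We put $\delta_n=1/(rq^n)$ and $d^\pm_n(x)=\sum_{j<n}g'_\pm(q^jx)$. Thus $d^+_n=d_n$, and $d^-_n(x)$ is the limit of $d_n(t)$ as $t\uparrow x$.

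\begin{lemma}
\label{grid}
Let $m\ge0$ and $z\in\delta_m\Z$.
\begin{enumerate}
\item[(a)] We have $d_m(t)=d^+_m(z)+O(1)$ for $z\le t<z+\delta_m$, and $d_m(t)=d^-_m(z)+O(1)$ for $z-\delta_m\le t<z$.
\item[(b)] For $n\ge m$ we have $d^\pm_n(z)=d^\pm_m(z)+(n-m)\lambda_\pm(z)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $0\le j\le m-s$, then $\cC+\Z\subset\delta_{m-j}\Z$. Multiplication by $q^j$ therefore maps the open interval between two consecutive points of $\delta_m\Z$ onto an interval of length at most $q^{j-m}$ that misses $\cC+\Z$. The oscillation of $g'_+(q^jt)$ on each of the two intervals in (a) is thus $O(q^{-\alpha(m-j)})$, and these bounds have a bounded sum. The sum $d_m$ has at most $s$ other terms.

(b) For $j\ge m$ the points $q^jz$ lie in $r^{-1}\Z$, which has $r$ classes modulo $1$. After at most $r$ steps they therefore repeat modulo $1$ with a period of at most $r$. Each full period contributes its length times $\lambda_\pm(z)$.
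\end{proof}

\begin{lemma}
\label{twoslopes}
Suppose that $x$ is not a node. Let $k\ge1$, and put $m=m_k$, $\ell=m_{k+1}-m_k$, and $\lambda_\pm=\lambda_\pm(b_m)$. Then
\begin{equation}
 d_{m+i}(x)=d_m(x)+i\lambda_-+O(1),\qquad0\le i\le\ell.
 \label{along}
\end{equation}
If $0\le i<\ell$ and $\delta_{m+i+1}<h\le\delta_{m+i}$, then
\begin{equation}
 \Delta(x,x+h)=d_m(x)+i\bigl(\theta\lambda_-+(1-\theta)\lambda_+\bigr)+O(1)
 \label{star}
\end{equation}
for a number $\theta$ with $q^{i-\ell}\le\theta\le\min\{1,q^{i-\ell+2}\}$.
\end{lemma}

\begin{proof}
Put $z=b_m$. For $n\ge1$ we have $b_{n-1}-b_n=(q-1-\xi_n)\delta_n$. Hence
\[
 z<b_{m-1},\qquad b_n=z\ \text{ for } m\le n<m+\ell,\qquad
 \delta_{m+\ell}\le z-x\le\delta_{m+\ell-1}.
\]
Both $x$ and $z$ lie in $(a_{m-1},b_{m-1})$. Lemma~\ref{grid}(a), with $m-1$ in place of $m$, and \eqref{cocycle} give $d^\pm_m(z)=d_m(x)+O(1)$.

Let $0\le i<\ell$ and $n=m+i$. We apply Lemma~\ref{grid}(b), and then Lemma~\ref{grid}(a) with $n$ in place of $m$, and obtain
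\[
 d_n(t)=\begin{cases}
 d_m(x)+i\lambda_-+O(1),&x\le t<z,\\
 d_m(x)+i\lambda_++O(1),&z\le t<z+\delta_n.
 \end{cases}
\]
The case $t=x$ is \eqref{along} for $i<\ell$, and \eqref{cocycle} extends it to $i=\ell$. Now let $\delta_{n+1}<h\le\delta_n$. By \eqref{mean}, $\Delta(x,x+h)$ differs by at most $4rq\|g\|$ from the mean of $d_n$ over $[x,x+h]$. Since $x+h<z+\delta_n$, this gives \eqref{star} with $\theta=\min\{1,(z-x)/h\}$. The bounds for $\theta$ follow from those for $z-x$ and $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (a) follows from (b). For (c), let $z\in\delta_m\Z$, $n\ge m$, and $\delta_{n+1}<h\le\delta_n$. By \eqref{mean} and Lemma~\ref{grid},
\[
 \Delta(z,z\pm h)=d^\pm_n(z)+O(1)=d^\pm_m(z)+(n-m)\lambda_\pm(z)+O(1),
\]
and $n=\log_q(1/h)+O(1)$. This proves (c).

In (b) it suffices to treat $D_+f(x)$. Replacing $g$ by $-g$ exchanges the upper and lower derivatives. Replacing $g(t)$ by $g(-t)$ and $x$ by $-x$ exchanges the two sides and changes the sign of every slope. This second operation replaces $\xi_j$ by $q-1-\xi_j$, $b_n$ by $-a_n$, $d_n(x)$ by $-d_n(x)$, and $\Gamma^+_k$ by $-\Gamma^-_k$. Here we use that no point $q^jx$ lies in $\cC+\Z$, because $x$ is not a node.

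Every small $h>0$ satisfies the hypothesis of \eqref{star} for exactly one pair $(k,i)$, and $k\to\infty$ as $h\downarrow0$. In the notation of Lemma~\ref{twoslopes}, put
\[
 E=i\bigl(\theta\lambda_-+(1-\theta)\lambda_+\bigr)=i\lambda_++i\theta(\lambda_--\lambda_+).
\]
We claim that
\begin{equation}
 E\ge\min\{0,\ i\lambda_-,\ \lambda_+\rho(\ell)\}-C.
 \label{Ebound}
\end{equation}
If $\lambda_+\ge\min\{0,\lambda_-\}$, then $E\ge i\min\{0,\lambda_-\}$, and \eqref{Ebound} holds. Suppose that $\lambda_+<0$ and $\lambda_+<\lambda_-$. If $i\le\rho(\ell)$, then $E\ge i\lambda_+\ge\lambda_+\rho(\ell)$. Otherwise $i=\rho(\ell)+t$ with $t>0$. Since $\log_q\ell\le\log_2\ell\le2\ell/3$, we have $i\ge\ell/3$. Moreover, $\theta\ge q^{i-\ell}=q^t/\ell$. Therefore
\[
 E-\lambda_+\rho(\ell)\ge\lambda_+t+\tfrac13(\lambda_--\lambda_+)q^t .
\]
The right side is bounded below for $t>0$, and only finitely many pairs $(\lambda_-,\lambda_+)$ occur. This proves \eqref{Ebound}. By \eqref{along} and \eqref{star},
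\[
 \Delta(x,x+h)\ge\min\{d_m(x),d_{m+i}(x),\Gamma^+_k\}-C,
\]
which gives the required lower bound for $D_+f(x)$.

For the upper bound we choose two steps for each $k$. First let $i=0$ and $h=\delta_m$. Then \eqref{star} gives $\Delta(x,x+h)=d_{m_k}(x)+O(1)$. By \eqref{along}, we have $d_n(x)\ge\min\{d_{m_k}(x),d_{m_{k+1}}(x)\}-C$ for $m_k\le n\le m_{k+1}$. Hence $D_+f(x)\le\liminf d_n(x)+C$. Next let $i=\lceil\rho(\ell)\rceil-1$ and $h=\delta_{m+i}$. Then $0\le i<\ell$ and $i\theta\le\ell q^{\rho(\ell)-\ell+2}=q^2$. Thus $E=\lambda_+\rho(\ell)+O(1)$, so that $\Delta(x,x+h)=\Gamma^+_k+O(1)$. Hence $D_+f(x)\le\liminf\Gamma^+_k+C$.
\end{proof}

\begin{example}
\label{ex:grid}
Let $g$ have slope $w_i$ on $[i/q,(i+1)/q]$, where $w_0,\ldots,w_{q-1}$ are real numbers with sum $0$. Kr\"uppel~\cite{Krb} and Coons, Coyle, and Wood~\cite{CCW} studied these Knopp functions in connection with weighted digit sums. We may take $r=s=1$. Then $d_n(x)=w_{\xi_1}+\cdots+w_{\xi_n}$, and $\lambda_+=w_0$ and $\lambda_-=w_{q-1}$ at every node.

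For $T_q$ we have $w_i=q-1-2i$. Here $\Gamma^+_k\ge d_{m_k}(x)$, and $\Gamma^-_k\le d_n(x)$ for $n_k\le n<n_{k+1}$. Thus the right derivative is $+\infty$ exactly when $d_n(x)\to+\infty$, and the left derivative is $+\infty$ exactly when $\Gamma^-_k\to+\infty$. These are the conditions of~\cite[Theorem~1.1]{Zhu}.

For $q=3$ and the slopes $3,-6,3$ we have $d_{m_k}(x)\le\Gamma^+_k\le d_{m_{k+1}}(x)+9$, and likewise for $\Gamma^-_k$. The conditions on $\Gamma^\pm_k$ are then redundant, as in~\cite{DKMP}.
\end{example}

\begin{example}
\label{ex:cycles}
Let $q$ be odd and $g(x)=\dist(x,\Z)$, and take $r=2$. At the node $i/(2q^n)$ the pair $(\lambda_-,\lambda_+)$ is $(-1,1)$ for even $i$ and $(1,-1)$ for odd $i$. Both signs occur on each side, which explains why runs enter the conditions of~\cite{FGL} from both sides.

Longer periods occur as well. Let $q=2$, let $g$ have slope $2$ on $[0,1/3]$ and slope $-1$ on $[1/3,1]$, and take $r=3$. At the node $i/(3\cdot2^n)$ the pair is $(-1,2)$ if $3$ divides $i$. Otherwise the orbit ends in the cycle $\{1/3,2/3\}$, and the pair is $(1/2,-1)$.
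\end{example}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $q^{-n-1}\le h\le q^{-n}$, $0\le t\le h$, and $j<n$. The interval $(q^jx,q^j(x+t)]$ has length at most $q^{j-n}<1$. It contains one point of $c+\Z$ if $\eta_{j,c}\le t$, and none otherwise. These points cut it into at most $\#\cC+1$ pieces, on each of which $g'$ is H\"older continuous. Hence
\[
 g'_+(q^j(x+t))=g'_+(q^jx)+\sum_{c\,:\,\eta_{j,c}\le t}\kappa(c)+O(q^{-\alpha(n-j)}).
\]
We sum over $j<n$, take the mean over $0\le t\le h$, and use \eqref{mean}. This gives
\begin{equation}
 \Delta(x,x+h)=d_n(x)+\sum_{j<n}\sum_{c\in\cC}\kappa(c)\max\Bigl\{0,1-\frac{\eta_{j,c}}h\Bigr\}+O(1).
 \label{anycorner}
\end{equation}
In particular, $\Delta(x,x+h_k)=\Phi_k+O(1)$.

Each interval $[h_{k+1},h_k]$ lies in some $[q^{-n-1},q^{-n}]$ and has no $\eta_{j,c}$ in its interior. On this interval the main term of \eqref{anycorner} is an affine function of $1/h$, so it lies between its values at the endpoints. For $h_{k+1}\le h\le h_k$ we obtain
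\[
 \min\{\Phi_k,\Phi_{k+1}\}-C\le\Delta(x,x+h)\le\max\{\Phi_k,\Phi_{k+1}\}+C,
\]
and the theorem follows.
\end{proof}

\section{Flat intervals}
\label{sec:flat}

In this section and the next, $g$ is admissible and $f$ is not Lipschitz. Near a corner, $d_n$ can vary by a constant times $n$ over an interval of length $q^{-n}$. We therefore keep track of this variation together with the slope.

\begin{definition}
For a cell $I=[i/q^n,(i+1)/q^n)$ put $I^*=[(i-1)/q^n,(i+2)/q^n)$ and $\omega(I)=v(I^*)$. Let $M(I)$ be the slope of $f$ between the endpoints of $I$, and put
\[
 V(I)=\sum_{j=0}^{n-1}\omega(\sigma^jI),\qquad S(I)=|M(I)|+10V(I).
\]
\end{definition}

Since $f-F_n$ has period $q^{-n}$, the number $M(I)$ is the mean of $d_n$ over $I$. If $J\subset I$ are cells, then $\omega(J)\le\omega(I)\le\omega_0$, where $\omega_0=v([-1,2))$. The intervals $J^*$ with $J\in\cD_m(I)$ can be divided into three families of disjoint subintervals of $I^*$. By \eqref{super},
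\begin{equation}
 \sum_{J\in\cD_m(I)}\omega(J)^p\le3\,\omega(I)^p.
 \label{triple}
\end{equation}
Part (c) of the next lemma is an inequality of the type introduced by Lasota and Yorke~\cite{LY}.

\begin{lemma}
\label{cells}
Let $I$ be a cell of level $n$, and let $m\ge0$.
\begin{enumerate}
\item[(a)] For $t\in I^*$ we have $|d_n(t)-M(I)|\le V(I)$.
\item[(b)] For $J\in\cD_m(I)$ we have $|M(J)-M(I)|\le V(I)+m\|\varphi\|$ and $S(J)\le2S(I)+Cm$.
\item[(c)] The mean of $V(J)$ over $J\in\cD_m(I)$ is at most $3q^{-m/p}V(I)+C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $j<n$, the set $q^jI^*$ is an integer translate of $(\sigma^jI)^*$. Hence the oscillation of $d_n$ on $I^*$ is at most $V(I)$.

(b) The first inequality follows from (a) and \eqref{cocycle}. Comparing the terms gives $V(J)\le V(I)+m\omega_0$, and the second inequality follows.

(c) Choose $J$ uniformly in $\cD_m(I)$. If $j<n$, then $\sigma^jJ$ is uniform in $\cD_m(\sigma^jI)$. By \eqref{triple} and H\"older's inequality, the mean of $\omega(\sigma^jJ)$ is at most $3q^{-m/p}\omega(\sigma^jI)$. If $n\le j<n+m$, then $\sigma^jJ$ is uniform among the cells of level $k=n+m-j$, and in the same way the mean is at most $3q^{-k/p}\omega_0$. We add these bounds.
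\end{proof}

\begin{lemma}
\label{halve}
There are $K\ge2$ and $0<c<1$ with the following property. If $R\ge K$, $S(I)\le R$, and $m=\lceil R^2\rceil$, then at least the proportion $c$ of the cells $J\in\cD_m(I)$ satisfy $S(J)\le R/2$.
\end{lemma}

\begin{proof}
Let $I$ have level $n$, choose $x$ uniformly in $I$, and put $J=I_{n+m}(x)$. The distribution of $d_m(q^nx)/R$ does not depend on $I$, and by Lemma~\ref{clt} it tends to a nondegenerate normal law as $R\to\infty$. The distribution functions converge uniformly, because the limit is continuous. Choose $c>0$ such that this normal law gives mass at least $3c$ to every interval of length $1/5$ with center in $[-1,1]$. Since $|M(I)|\le R$, for all large $R$ the inequality
\[
 |M(I)+d_m(q^nx)|\le R/10
\]
holds with probability at least $2c$. By Lemma~\ref{cells}(c) and Markov's inequality, $V(J)>R/40$ has probability at most $12q^{-m/p}+40C/R$, which is less than $c$ for large $R$.

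With probability at least $c$, the displayed inequality holds and $V(J)\le R/40$. Since $V(I)\le R/10$, equation \eqref{cocycle} and Lemma~\ref{cells}(a) then give $|d_{n+m}(x)|\le R/5$ and
\[
 S(J)\le|d_{n+m}(x)|+11V(J)\le\frac R5+\frac{11R}{40}<\frac R2.\qedhere
\]
\end{proof}

\begin{definition}
Fix $K$ and $c$ as in Lemma~\ref{halve}, and put $\gamma=\log_2(1/c)$. A cell $I$ is \emph{flat} if $S(I)\le K$. For an integer $N\ge0$, a cell is \emph{$N$-free} if it is not contained in a flat cell of level at least $N$.
\end{definition}

On a flat cell of level $n$ we have $|d_n|\le K$. A cell that contains an $N$-free cell is itself $N$-free.

\begin{lemma}
\label{green}
Let $R\ge K$.
\begin{enumerate}
\item[(a)] There is an integer $1\le m\le2R^2$ such that, whenever $S(I)\le R$, at least the proportion $R^{-\gamma}$ of the cells in $\cD_m(I)$ are flat.
\item[(b)] The sum of the lengths of all $N$-free cells $I$ with $S(I)\le R$ is at most $N+2R^{\gamma+2}$.
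\end{enumerate}
\end{lemma}

\begin{proof}
(a) We apply Lemma~\ref{halve} successively with $R,R/2,R/4,\ldots$, as long as these numbers are at least $K$. Since $K\ge2$, there are at most $\log_2R$ steps. They lead to a proportion of at least $c^{\log_2R}=R^{-\gamma}$ of flat cells. As $\lceil t^2\rceil\le\frac54t^2$ for $t\ge2$, the level increases by at most $\frac54\sum_{i\ge0}4^{-i}R^2<2R^2$ in all.

(b) The levels below $N$ contribute at most $N$. Let $\tau(x)$ be the least $n\ge N$ for which $I_n(x)$ is flat, or $\infty$ if there is no such $n$. Let $I$ be an $N$-free cell of level $n\ge N$ with $S(I)\le R$. Then $\tau>n$ on $I$, and by (a) we have $\tau\le n+m$ on a subset of $I$ of measure at least $R^{-\gamma}|I|$. The level $n$ therefore contributes at most $R^\gamma|\{x:n<\tau(x)\le n+m\}|$. Each $x$ lies in at most $m$ of these sets, so the sum over $n\ge N$ is at most $mR^\gamma$.
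\end{proof}

The next proposition controls the cells on which the slope does not dominate the variation.

\begin{proposition}
\label{exceptional}
For integers $N,A\ge0$, let $\mathcal E(N,A)$ be the set of the $N$-free cells $I$ with $|M(I)|\le V(I)+A$. Then
\[
 \sum_{I\in\mathcal E(N,A)}\bigl(1+S(I)\bigr)|I|<\infty .
\]
\end{proposition}

\begin{proof}
Call a cell $H$ of level $l\ge1$ rough if $\omega(H)>q^{-l/(2p)}$. By \eqref{triple} with $I=[0,1)$, there are at most $3\omega_0^pq^{l/2}$ rough cells of level $l$. For $k\ge1$ let $U_k$ be the union of the rough cells of the levels $l$ with $k/2\le l\le k$, and let $U_0=[0,1)$. Then $|U_k|\le Cq^{-k/4}$.

Let $I$ be a cell of level $n$. Let $k=k(I)$ be the largest integer with $0\le k\le n$ and $\sigma^{n-k}I\subset U_k$, and let $I'$ be the cell of level $n-k$ that contains $I$. We claim that
\begin{equation}
 V(I)\le C(k+1)\quad\text{and}\quad V(I')\le C(k+1).
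 \label{Vk}
\end{equation}
Indeed,
\[
 V(I)=\sum_{l=1}^{n}\omega(\sigma^{n-l}I),\qquad
 V(I')=\sum_{l=1}^{n-k}\omega(\sigma^{n-k-l}I'),
\]
and in both sums the cell in the $l$th term has level $l$. Let $l>k$. If $\sigma^{n-l}I$ were rough, it would lie in $U_l$, contrary to the choice of $k$. If $\sigma^{n-k-l}I'$ were rough, it would lie in $U_{k+l}$, because $(k+l)/2\le l\le k+l$. Then its subset $\sigma^{n-(k+l)}I$ would lie in $U_{k+l}$, again contrary to the choice of $k$. Thus the terms with $l>k$ are at most $q^{-l/(2p)}$. The other terms are at most $\omega_0$, which proves \eqref{Vk}.

Now let $I\in\mathcal E(N,A)$. Then $|M(I)|\le C(k+1)+A$, and Lemma~\ref{cells}(b) gives $|M(I')|\le|M(I)|+V(I')+k\|\varphi\|$. Hence $S(I)$ and $S(I')$ are at most $R_k=C(k+1)+A+K$ for a suitable $C$. Moreover, $I'$ is $N$-free. For given $k$ and $I'$, the cells $I\in\cD_k(I')$ with $k(I)=k$ have total length at most $|U_k|\,|I'|$. We sum over $I'$ by Lemma~\ref{green}(b) and find that the sum in the proposition is at most
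\[
 C\sum_{k=0}^\infty(1+R_k)\,q^{-k/4}\bigl(N+2R_k^{\gamma+2}\bigr)<\infty.\qedhere
\]
\end{proof}

\begin{corollary}
\label{recur}
Let $\delta>0$, and suppose that every flat cell $I$ is assigned a cell $J(I)\subset I$ with $|J(I)|\ge\delta|I|$. Then almost every $x\in[0,1)$ lies in $J(I)$ for infinitely many flat cells $I$.
\end{corollary}

\begin{proof}
We first show that almost every point lies in infinitely many flat cells. Let $Z_N$ be the set of the points $x$ for which all cells $I_n(x)$ are $N$-free. By Proposition~\ref{exceptional} and the Borel--Cantelli lemma, applied for every $A$, almost every $x\in Z_N$ satisfies $|M(I_n(x))|-V(I_n(x))\to\infty$. Then $|d_n(x)|\to\infty$ by Lemma~\ref{cells}(a). The differences $d_{n+1}-d_n$ are bounded, so $d_n(x)$ tends to $+\infty$ or to $-\infty$.

By \eqref{cocycle}, each of the sets $\{d_n\to+\infty\}$ and $\{d_n\to-\infty\}$ is invariant under $\sigma$, and by ergodicity it has measure $0$ or $1$ in $[0,1)$. The measure cannot be $1$, because the measure of $\{d_n>0\}$ tends to $1/2$ by Lemma~\ref{clt}. Hence $|Z_N|=0$ for every $N$, as required.

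Now let $W_N$ be the union of the cells $J(I)$ over the flat cells $I$ of level at least $N$. At a point that lies in infinitely many flat cells, $W_N$ has upper density at least $\delta/2$. By Lebesgue's density theorem, $[0,1)\setminus W_N$ has measure zero for every $N$.
\end{proof}

\section{Level sets and the occupation measure}
\label{sec:level}

For Theorem~\ref{thmD} we need a more general form of Theorem~\ref{thmC}. Let $u$ and $w$ be bounded Lipschitz functions on $\R$ with $\inf u>0$. Put
\[
 G=uf+w,
\]
and let $\mu$ be the occupation measure of $G$ on $[0,1]$. Constants may now depend on $u$ and $w$. Theorem~\ref{thmC} is the case $u=1$, $w=0$ of the following theorem, which also covers Buczolich's functions $W(x)+cx$.

\begin{theorem}
\label{general}
The measure $\mu$ is singular, and almost every $x\in[0,1]$ is an accumulation point of $\{t\in[0,1]:G(t)=G(x)\}$. For almost every $y$, the set $\{x\in[0,1]:G(x)=y\}$ is finite, and $G'(x)=+\infty$ or $G'(x)=-\infty$ at each of its points.
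\end{theorem}

Since $f$ is bounded,
\begin{equation}
 G(t')-G(t)=u(t)\bigl(f(t')-f(t)\bigr)+O(|t'-t|).
 \label{Gf}
\end{equation}
By \eqref{mean} there is therefore a constant $C_1$ such that, for $t<t'$ and $n\ge0$,
\begin{equation}
 |G(t')-G(t)|\le C_1\Bigl(\bigl(1+\sup_{(t,t')}|d_n|\bigr)(t'-t)+q^{-n}\Bigr).
 \label{Gmod}
\end{equation}
In particular, by Lemma~\ref{cells}(a), every cell $I$ satisfies
\begin{equation}
 \diam G(I)\le2C_1\bigl(1+S(I)\bigr)|I|.
 \label{Gdiam}
\end{equation}

The next lemma takes the place of the reflections in \cite{Al,Zhu}.

\begin{lemma}
\label{fold}
There is an integer $\ell_0$ such that every flat cell $I$ contains a flat cell $J$ with $|J|\ge q^{-\ell_0}|I|$ and $G(J)\subset G(I\setminus J)$.
\end{lemma}

\begin{proof}
By \eqref{Gf} there is a number $Q$ such that the slope of $G$ between the endpoints of a cell $B$ is at least $1$ if $M(B)\ge Q$, and at most $-1$ if $M(B)\le-Q$. By Lemma~\ref{cells}(a) and (c), the integrals $\int_0^1|d_m(x)-M(I_m(x))|\,dx$ are bounded. Hence $M(I_m(x))/\sqrt m$ has the normal limit of Lemma~\ref{clt}. We can therefore fix cells $H^+$ and $H^-$ of a common level $\ell_1$ with $M(H^+)\ge Q+K$ and $M(H^-)\le-Q-K$.

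Let $I=[a,b)$ be a flat cell of level $n$, and suppose that $G(a)\le G(b)$. Let $B=[a',b')$ be the cell in $\cD_{\ell_1}(I)$ with $\sigma^nB=H^-$. Since $|d_n|\le K$ on $I$, equation \eqref{cocycle} gives $M(B)\le K+M(H^-)\le-Q$. Thus the open interval $Y=(G(b'),G(a'))$ has length at least $q^{-n-\ell_1}$.

We claim that $Y\subset G(I\setminus B)$. Let $y\in Y$. If $y\ge G(a)$, then $G(a)\le y<G(a')$, and $G$ takes the value $y$ in $[a,a')$. If $y<G(a)$, then $G(b')<y<G(b)$, and $G$ takes the value $y$ in $(b',b)$.

Choose $t\in(a',b')$ such that $G(t)$ is the midpoint of $Y$. For an integer $\ell_2\ge\ell_1$ put $B'=I_{n+\ell_2}(t)$, so that $B'\subset B$. By Lemma~\ref{cells}(b), $S(B')\le2K+C\ell_2$. By \eqref{Gdiam} we can fix $\ell_2$, independently of $I$, so large that $\diam G(B')<q^{-n-\ell_1}/2$. Then $G(B')\subset Y$. Lemma~\ref{green}(a) with $R=2K+C\ell_2$ gives a flat cell $J\subset B'$ of level at most $n+\ell_2+2R^2$, and
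\[
 G(J)\subset Y\subset G(I\setminus B)\subset G(I\setminus J).
\]
If $G(a)>G(b)$, we use $H^+$ in place of $H^-$ and apply the same argument to $-G$.
\end{proof}

\begin{lemma}
\label{harmonic}
Put $\Lambda=1+K+\ell_0\|\varphi\|$, and let $k\ge1$. Every flat cell $I$ contains a cell $J$ with $|J|\ge q^{-k\ell_0}|I|$ such that
\[
 \mu\bigl([G(x)-2C_1|J|,\ G(x)+2C_1|J|]\bigr)\ge\frac{|J|}\Lambda\sum_{i=1}^k\frac1i
 \qquad\text{for every }x\in J.
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{fold} $k$ times and obtain flat cells $I=J_k\supset J_{k-1}\supset\cdots\supset J_0=J$ with $|J_{i-1}|\ge q^{-\ell_0}|J_i|$ and $G(J_{i-1})\subset G(J_i\setminus J_{i-1})$. Let $n$ be the level of $J$, and let $x\in J$. For $1\le i\le k$ there is a point $z_i\in J_i\setminus J_{i-1}$ with $G(z_i)=G(x)$. The cell $I_n(z_i)$ lies in $J_i\setminus J_{i-1}$, so these $k$ cells are disjoint.

The flat cell $J_i$ has level at least $n-i\ell_0$. By \eqref{cocycle}, we have $1+|d_n|\le1+K+i\ell_0\|\varphi\|\le\Lambda i$ on $J_i$. The points $t\in I_n(z_i)$ with $|t-z_i|\le q^{-n}/(\Lambda i)$ form a set of measure at least $q^{-n}/(\Lambda i)$, and by \eqref{Gmod} they satisfy $|G(t)-G(x)|\le2C_1q^{-n}$. We add these measures.
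\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We apply Corollary~\ref{recur} to the cells $J$ of Lemma~\ref{fold}. For almost every $x$ we obtain arbitrarily short cells $I$ that contain $x$ and another point $z$ with $G(z)=G(x)$. This proves the statement on accumulation points.

For real $y$ put
\[
 \Theta(y)=\limsup_{\varepsilon\downarrow0}\frac{\mu([y-\varepsilon,y+\varepsilon])}{2\varepsilon}.
\]
For almost every $y$ this number is the density of the absolutely continuous part of $\mu$ (see \cite[Theorem~7.14]{Ru}). In particular, the set $\{\Theta=\infty\}$ has Lebesgue measure zero. For each $k$, Corollary~\ref{recur} and Lemma~\ref{harmonic} show that
\[
 \Theta(G(x))\ge\frac1{4C_1\Lambda}\sum_{i=1}^k\frac1i
\]
for almost every $x\in[0,1]$. Hence $\Theta(G(x))=\infty$ for almost every $x$, and $\mu$ is concentrated on $\{\Theta=\infty\}$. Thus $\mu$ is singular, and consequently $\Theta(y)=0$ for almost every $y$.

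If $I$ is flat and $y\in G(I)$, then $\mu([y-C|I|,y+C|I|])\ge|I|$ by \eqref{Gdiam}. A height $y$ with $\Theta(y)=0$ therefore lies in $G(I)$ for only finitely many flat cells $I$. By Proposition~\ref{exceptional}, \eqref{Gdiam}, and the Borel--Cantelli lemma, almost every $y$ also has the property that, for all $N$ and $A$, it lies in $G(I)$ for only finitely many $I\in\mathcal E(N,A)$.

Let $y\ne G(1)$ have both properties. Choose $N$ such that $y\notin G(I)$ for every flat cell $I$ of level at least $N$. Let $x\in[0,1)$ with $G(x)=y$, and write $M_n=M(I_n(x))$ and $V_n=V(I_n(x))$. All cells $I_n(x)$ are $N$-free, and for each $A$ only finitely many of them belong to $\mathcal E(N,A)$. Hence $|M_n|-V_n\to\infty$. As in the proof of Corollary~\ref{recur}, $d_n(x)$ tends to $+\infty$ or to $-\infty$, and by Lemma~\ref{cells}(a) the number $M_n$ has the sign of $d_n(x)$ for large $n$.

If $q^{-n-1}<|t-x|\le q^{-n}$, then $t\in I_n(x)^*$. By \eqref{mean} and Lemma~\ref{cells}(a),
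\[
 |\Delta(x,t)-M_n|\le V_n+4q\|g\|.
\]
Therefore $f'(x)=+\infty$ or $f'(x)=-\infty$, and by \eqref{Gf} the same holds for $G$. In particular, every point of the compact set $\{x\in[0,1]:G(x)=y\}$ is isolated, so this set is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Put $e(x)=\cos2\pi x$. The generator $g(x)-\beta e(x)+\beta e(qx)/q$ is admissible, and its Knopp function is $f_\beta$, because the added terms telescope in \eqref{f}. Since $f_\beta-f$ is Lipschitz, $f_\beta$ is not. By Theorem~\ref{thmC}(b), for every $\beta$ the level set of $f_\beta$ through almost every point is infinite.

Let $\Omega$ be the set of the pairs $(x,\beta)\in[0,1]\times\R$ such that, for every integer $k\ge1$, only finitely many $t\in[0,1]$ satisfy
\begin{equation}
 f_\beta(t)=f_\beta(x)\quad\text{and}\quad|e(t)-e(x)|\ge1/k.
 \label{far}
\end{equation}
The pairs for which \eqref{far} has at least a given number of distinct solutions form the projection of a countable union of compact sets. Hence $\Omega$ is a Borel set. At most two points $t\in[0,1]$ satisfy $e(t)=e(x)$, so for $(x,\beta)\in\Omega$ the level set of $f_\beta$ through $x$ is countable.

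Fix $x$ and $k$. The second condition in \eqref{far} defines a union of finitely many compact intervals, on each of which $e(t)-e(x)$ has a constant sign. On such an interval $H$ the first condition reads
\[
 u(t)f(t)+w(t)=\pm\beta,\qquad u(t)=\frac1{|e(t)-e(x)|},\quad w(t)=-f(x)u(t),
\]
with this sign on the right. We extend $u$ and $w$ from $H$ to $\R$ by constants. By Theorem~\ref{general}, for almost every $\beta$ the equation has finitely many solutions in $H$. Thus, for every $x$, we have $(x,\beta)\in\Omega$ for almost every $\beta$. By Fubini's theorem, for almost every $\beta$ we have $(x,\beta)\in\Omega$ for almost every $x$.
\end{proof}

\section{Concluding remarks}
\label{sec:end}

Theorems~\ref{thmA} and~\ref{thmB} determine the infinite derivatives of $f$, from either side and at every point, for all piecewise smooth generators. Theorems~\ref{thmC} and~\ref{thmD} show that the finiteness of almost every level set holds for all admissible generators, while the uncountability of the level set through almost every point does not. We have not considered the results of~\cite{Zhu} on local extrema and on Hamming graphs.

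Three questions remain. For irrational corners, we do not know whether the criterion of Theorem~\ref{thmB} can be reduced to a form as simple as that of Theorem~\ref{thmA}. Our proof of Theorem~\ref{thmC} uses the finite $p$-variation of $g'$ in Lemma~\ref{clt} and in \eqref{triple}, and we do not know whether almost every level set is finite for every Lipschitz generator. Finally, it would be interesting to describe the admissible generators for which the level set through almost every point is uncountable.

\end{document}
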